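\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\numberwithin{equation}{section}

\title{Bounds for the constant in the Szemer\'edi--Trotter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $m$ points and $n$ lines in $\R^2$ have at most $1.771(mn)^{2/3}+O(m+n)$ incidences. The main tool is a local bound obtained from limits of line arrangements and the Blaschke--Santal\'o inequality. We also show that the constant $1.2706\ldots$ given by the grid of Erd\H{o}s is not optimal.
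\end{abstract}
\maketitle

\section{Introduction}

Szemer\'edi and Trotter \cite{ST} proved that the number $I(P,L)$ of incidences between a set $P$ of $m$ points and a set $L$ of $n$ lines in $\R^2$ satisfies
\begin{equation}\label{st}
I(P,L)\le c\,(mn)^{2/3}+C(m+n)
\end{equation}
with absolute constants $c$ and $C$. The exponents are optimal, but the leading constant is not known. Let $c_*$ be the infimum of those $c$ for which (\ref{st}) holds with some $C$. Sz\'ekely \cite{Sz} derived (\ref{st}) from the crossing lemma. Improvements of that lemma gave $c_*\le2.57$ \cite{PT}, then $c_*\le2.5$ \cite{PRTT}, and then the following.

\begin{thm}[Ackerman \cite{Ac}]\label{ack}
For $m$ points and $n$ lines in $\R^2$,
\[I(P,L)\le 2.44\,(mn)^{2/3}+m+n.\]
\end{thm}

The crossing lemma of B\"ungener and Kaufmann \cite{BK} gives $c_*<2.40$, which is the best published bound that we know. There are also recent algebraic proofs of (\ref{st}), which extend to other fields \cite{Le,MX}. In the other direction, the grid construction of Erd\H{o}s gives $c_*\ge(81/4\pi^2)^{1/3}=1.2706\ldots$ (see \cite{PT} and the computation of Balko and Frankl \cite{BF}).

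\subsection*{Notation} Constants implied by $O(\cdot)$ are absolute unless a subscript is shown. We write $x_+=\max(x,0)$. In $\R^H$, the symbol $|u|$ is the $\ell^1$ norm, and $B(u,s)$ is the closed $\ell^1$ ball. The total mass of a measure $\mu$ is $\|\mu\|$.

\medskip
If every graph with $v$ vertices and $e\gg v$ edges needs $\kappa e^3/v^2$ crossings, then Sz\'ekely's argument gives $c_*\le(2\kappa)^{-1/3}$. A construction of Pach and T\'oth \cite{PT,PRTT}, verified in \cite{CSSW}, shows that $\kappa\le 8/(9\pi^2)$. So no crossing lemma can bring that argument below $(9\pi^2/16)^{1/3}=1.7706\ldots$. We reach this value without improving the crossing lemma.

\begin{thm}\label{main}
For every $\eps>0$, any $m$ points and $n$ lines in $\R^2$ satisfy
\[I(P,L)\le\Big(\big(\tfrac{9\pi^2}{16}\big)^{1/3}+\eps\Big)(mn)^{2/3}+O_\eps(m+n).\]
In particular, $c_*<1.771$.
\end{thm}

Applying the theorem to the lines that contain at least $k$ points gives:

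\begin{cor}
For every $\eps>0$ and all $k\ge k_0(\eps)$, a set of $m$ points in $\R^2$ has at most $(9\pi^2/16+\eps)m^2/k^3+O_\eps(m/k)$ lines that contain at least $k$ of its points.
\end{cor}

Theorem \ref{main} follows by cutting the plane into cells and using the next estimate in each of them.

\begin{prop}[Local bound]\label{local}
For every $\eps>0$ there are an integer $K\ge1/\eps$ and a number $N_0$ with the following property. Let $N\ge N_0$ and $g=N^2/K^3$. Let $P$ be a set of at most $N$ points in an open convex set $\Delta\subset\R^2$, let $L$ be a set of at most $g$ lines, and let $X$ be the number of pairs of lines of $L$ that meet in $\Delta$. Then
\[I(P,L)\le\big(\tfrac{9\pi^2}{8}\big)^{1/3}|P|^{2/3}X^{1/3}+\eps gK.\]
\end{prop}

Here $gK=(Ng)^{2/3}=N^2/K^2$. To prove the proposition we color the points along each line, using one coloring for a whole group of nearby lines. A line then has at most as many points as there are colors plus monochromatic pairs on it. To count these pairs we lift a line arrangement to a surface made of squares, as is done for rhombic tilings (see \cite{El}), and pass to a limit. We do this both for $L$ and for the arrangement dual to $P$.

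The same method gives an explicit bound for each fixed multiplicity.

\begin{thm}\label{fixed}
Fix $k\ge2$. For every set $P$ of $m$ points in $\R^2$,
\[\sum_{\ell}(|\ell\cap P|-k)_+\le\Big(1-\frac k\pi\sin\frac\pi k+o(1)\Big)\frac{m^2}{2}\qquad(m\to\infty),\]
where the sum is over all lines.
\end{thm}

For example, taking $k=4$ shows that for large $m$ fewer than $m^2/40$ lines contain six or more points. Melchior's inequality gives $m^2/36$.

Finally, we show that the known lower bound is not the truth.

\begin{thm}\label{lower}
We have $c_*>(81/4\pi^2)^{1/3}$.
\end{thm}

The gain in Theorem \ref{lower} comes from the zeros of the zeta function, and we do not estimate its size. Our results do not determine $c_*$, and its exact value remains open.

\section{Proof of Theorem \ref{main}}

\subsection{Limits of arrangements}
We use two classical results. The first is a special case of the Federer--Fleming compactness theorem, combined with the existence of tangent planes to rectifiable sets.

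\begin{prop}[see \cite{FF}, and \cite{Si}, Theorems 27.3 and 11.6]\label{ff}
Let $T_1,T_2,\dots$ be finite sums of oriented squares in $[0,1]^H$ with bounded total area and bounded boundary length. Then a subsequence converges weakly to a current
\[\varphi\mapsto\int\langle\varphi,\tau_1\wedge\tau_2\rangle\,d\mu,\]
where $\mu$ is a finite measure and $\tau_1,\tau_2$ are measurable orthonormal vector fields. For $\mu$-almost every $u$, the measures $A\mapsto s^{-2}\mu(u+sA)$ converge vaguely, as $s\to0$, to a positive multiple $\theta(u)$ of area on the plane spanned by $\tau_1(u),\tau_2(u)$.
\end{prop}

\begin{prop}[Blaschke--Santal\'o, see \cite{Sc}]\label{bs}
If $Z\subset\R^2$ is a convex body symmetric about the origin and $Z^\circ$ is its polar, then $\operatorname{area}(Z)\operatorname{area}(Z^\circ)\le\pi^2$.
\end{prop}

\begin{definition}
Let $\cP$ be the cone of arrays $(\omega_{ij})_{i<j}$, on a given finite ordered index set, of the form
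\[\omega_{ij}=a_ia_j(x_j-x_i),\qquad a_i>0,\quad x_1\le x_2\le\cdots.\]
\end{definition}

If $v_i\in\R^2$ and $\det(v_i,v_j)\ge0$ for all $i<j$, then the array $\det(v_i,v_j)$ lies in the closure $\overline{\cP}$. This is clear when all the determinants vanish. Otherwise, measure the angles of the nonzero $v_i$ from the first of them. These angles lie in $[0,\pi]$. They are nondecreasing, except possibly for a pair $i<j$ with angles $\pi$ and $0$. But a vector with angle in $(0,\pi)$ would then have to come both before $i$ and after $j$, so there is no such pair. After a small perturbation and a rotation we have $v_i=a_i(1,x_i)$, as required.

Now let $\cA$ be a set of at most $n$ nonvertical lines, no two parallel and no three concurrent. Divide $\cA$ into \emph{bands} $1,\dots,D$, so that slopes increase from each band to the next. Divide the bands further into $H$ \emph{classes} in all. For $z\in\R^2$ define $F(z)\in[0,1]^H$ by
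\[F_\alpha(z)=\tfrac1n\#\{\text{lines of class $\alpha$ passing strictly below }z\}.\]
Given a convex set $\Delta$ and $i<j$, let $\lambda_{ij}$ be the measure with an atom of mass $n^{-2}$ at $F(y)$ for each crossing $y\in\Delta$ of a line of band $i$ with a line of band $j$.

\begin{lem}\label{limit}
Consider a sequence of such data with $n\to\infty$, in which $D$, $H$ and the band of each class are fixed. Along a subsequence the following hold.
\begin{enumerate}
\item[(a)] Each $\lambda_{ij}$ converges weakly to $\omega_{ij}\mu$, where $\mu$ is a finite measure and $\omega(u)\in\overline{\cP}$ for $\mu$-almost every $u$.
\item[(b)] If the classes are the bands, then $\chi=\sum_{i<j}\omega_{ij}\mu$ satisfies
\[\limsup_{s\to0}s^{-2}\chi(B(u,s))\le\pi^2/4\quad\text{for $\chi$-almost every }u.\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in\Delta$ be a crossing. Let $\alpha$ be the class of the line of smaller slope through $y$, and $\beta$ the class of the other line. Going counterclockwise around $y$ from the face below it, $F$ takes the values
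\[F(y),\quad F(y)+e_\alpha/n,\quad F(y)+(e_\alpha+e_\beta)/n,\quad F(y)+e_\beta/n.\]
This path bounds an oriented square, which is zero if $\alpha=\beta$. Let $T$ be the sum of these squares. Its area is at most $1/2$. The segment between two consecutive crossings on a line is crossed in opposite directions by the paths around its two ends, so the corresponding sides cancel. Since $\Delta$ is convex, at most two sides remain for each line, and $\partial T$ has length at most $2$. Thus Proposition \ref{ff} applies.

Let $f_i(u)$ be the sum of the coordinates $u_\alpha$ over the classes in band $i$. For $i<j$, the form $df_i\wedge df_j$ has integral $n^{-2}$ on the square of a crossing between bands $i$ and $j$, and integral $0$ on every other square. Hence $\lambda_{ij}\to\omega_{ij}\mu$ with
\[\omega_{ij}=\det(v_i,v_j),\qquad v_i=(f_i(\tau_1),f_i(\tau_2)).\]
The measures $\lambda_{ij}$ are nonnegative, so $\omega_{ij}\ge0$ almost everywhere. This proves (a).

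For (b), a crossing $y$ between bands $i$ and $j$ is determined by $(F_i(y),F_j(y))$. Indeed, these numbers specify a level of band $i$ and a level of band $j$ through $y$. The two levels are graphs of piecewise linear functions whose difference is strictly monotone, so they meet only once. Therefore the projection of $\omega_{ij}\mu$ to the $(i,j)$ coordinate plane is at most Lebesgue measure.

Let $u$ be a Lebesgue point of $\omega$ at which the blow-ups of $\mu$ converge. Its tangent plane $V$ is parametrized isometrically by $w\mapsto(\langle v_i,w\rangle)_i$, $w\in\R^2$. The blow-ups of $\omega_{ij}\mu$ converge to $\theta(u)\omega_{ij}(u)$ times area on $V$, and this limit still projects to at most Lebesgue measure. Some $\omega_{ij}(u)$ is positive, and it is the Jacobian of the projection of $V$. Hence $\theta(u)\le1$.

Put $Z=\sum_i[-v_i,v_i]$. Then $\operatorname{area}(Z)=4\sum_{i<j}\omega_{ij}(u)$, and $V\cap B(0,1)$ corresponds to $Z^\circ$. So the upper limit in (b) is at most $\frac14\operatorname{area}(Z)\operatorname{area}(Z^\circ)$, and Proposition \ref{bs} finishes the proof.
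\end{proof}

We also need a finite, dual form of part (a). Let $P$ be a set of at most $N$ points with distinct $x$-coordinates. Divide it into \emph{bands}, which are intervals in the order by $x$-coordinate, and divide the bands into classes. Call a line \emph{sparse} if it contains at least $2$ and at most $\sqrt N$ points of $P$.

\begin{lem}\label{groups}
For every $H$ and $\eta>0$ there is $N_1$ such that the following holds when $N\ge N_1$ and there are at most $H$ classes. The pairs of points of $P$ can be divided into groups $\sigma$, with arrays $\omega^\sigma\in\cP$ indexed by the bands, so that:
\begin{enumerate}
\item[(i)] If $c^\sigma_{ij}$ is the number of pairs in $\sigma$ with one point in band $i$ and one in band $j$, then $\sum_\sigma\sum_{i<j}|c^\sigma_{ij}-\omega^\sigma_{ij}|\le\eta N^2$.
\item[(ii)] All pairs on a sparse line lie in one group. We say that the line belongs to this group.
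\item[(iii)] Apart from at most $12\eta HN^2$ exceptional pairs, if $\{p,q\}\in\sigma$ and $\ell$ is a sparse line belonging to $\sigma$, then the classes of $p$ and of $q$ each have points strictly on both sides of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Move each $p\in P$ very slightly to a point $\tilde p$, so that no three of the new points are collinear. Associate with a point $(a,b)$ the line $t=b+as$ in the $(s,t)$-plane. This gives an arrangement as above, with the given bands and classes, and we take $n=N$ and $\Delta=\R^2$. At the crossing of the lines dual to $\tilde p$ and $\tilde q$, the vector $NF$ counts the perturbed points of each class strictly below the line $\tilde p\tilde q$.

Let $u(p,q)$ be this value of $F$ if the line $pq$ is not sparse. If it is sparse, let $Nu(p,q)$ instead count the original points of each class strictly below it. This changes the value by at most $N^{-1/2}$. We group the pairs according to the cube containing $u(p,q)$, in a grid of cubes of diameter at most $\eta$. Then (ii) holds.

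Suppose that (i) fails for every such grid, along a sequence of examples with $N\to\infty$. Pass to a subsequence and apply Lemma \ref{limit}(a). Replacing $F$ by $u$ does not change the weak limits. Choose a grid with $\mu$-null boundaries, so fine that $\omega$ is within $\eta/2$ in $L^1(\mu)$ of its averages over the cubes. As $\omega$ takes values in the cone $\overline{\cP}$, the distances from the arrays $\int_\sigma\omega\,d\mu$ to $\cP$ add up to at most $\eta/2$. Since $N^{-2}c^\sigma\to\int_\sigma\omega\,d\mu$, this is a contradiction.

Call $\{p,q\}$ exceptional if, for one of its points, at most $2\eta N$ perturbed points of that point's class lie strictly on one of the sides of $\tilde p\tilde q$. Fix $q$ and a class. Sort the points of the class to the right of $q$ by the slope of $\tilde p\tilde q$, and do the same on the left. This shows that the class accounts for at most $4(2\eta N+1)\le12\eta N$ exceptional pairs containing $q$. If $\{p,q\}$ is not exceptional and $\ell$ belongs to its group, then the class of $p$ has more than $2\eta N-\eta N-2\sqrt N\ge0$ points strictly on each side of $\ell$. This proves (iii).
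\end{proof}

\subsection{Coloring an array}
Let $\omega\in\cP$. For a set $W$ of indices put $\cost(W)=\sum_{i<j,\ i,j\in W}\omega_{ij}$. The \emph{cost of a coloring} of the indices is the sum of the costs of its color classes.

It is convenient to work with a continuous model. Rescale so that $\sum a_i=1$, and divide $[0,1)$ into consecutive intervals of lengths $a_i$. Let $\xi$ be the measure with mass $x_{i+1}-x_i$ at $a_1+\dots+a_i$. For $W=[a,b)$ define
\begin{equation}\label{cap}
\cost(W)=\int_W(\tau-a)(b-\tau)\,d\xi(\tau).
\end{equation}
This is the integral of $x(\tau')-x(\tau)$ over $\tau<\tau'$ in $W$, where $x(\tau)=x_i$ on the $i$-th interval. So it agrees with the first definition on intervals of indices.

A coloring of $[0,1)$ gives a random coloring of the indices: index $i$ takes the color of a uniformly random point of its interval. The expected cost is the integral of $x(\tau')-x(\tau)$ over monochromatic pairs $\tau<\tau'$. In particular, a partition of $[0,1)$ into intervals yields a coloring of the indices with no more colors and no larger cost.

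The next lemma is a quantitative form of Blaschke's description of affine arc length by cube roots of areas \cite{Bl}. The point is that its leading constant is $1$.

\begin{lem}\label{color}
For every $\eps>0$ there are integers $B,J,M_0$ and a probability vector $(p_0,\dots,p_J)$ with the following property. Let $\omega\in\cP$. Let $\cW_0,\dots,\cW_J$ be partitions of the index set into intervals, such that $\cW_0$ has one member and each member of $\cW_j$ is a union of at most $B$ members of $\cW_{j+1}$. Put
\[C_j=B^{2j}\sum_{W\in\cW_j}\cost(W).\]
Then for every real $M\ge M_0$ there is a coloring with at most $(1+\eps)M$ colors and cost at most $(1+\eps)M^{-2}\sum_jp_jC_j$.
\end{lem}

\begin{proof}
It suffices to prove this with $1+O(\eps)$ in place of $1+\eps$, for $\eps\le1/2$. We work in the continuous model, and use two ways of cutting an interval $W=[a,b)$.

First, let $s>0$ and cut at the points of a randomly shifted progression with difference $|W|/s$. By (\ref{cap}), some shift gives
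\begin{equation}\label{cut1}
\text{at most $s+2$ pieces, of total cost at most }|W|^2\xi(W)/(6s^2).
\end{equation}

Second, let $0<\eta\le1/2$, let $s$ be a positive integer, and cut at the points $a+\eta|W|(i/s)^2$ and $b-\eta|W|(i/s)^2$ for $0\le i\le s$. Take $W=[0,1)$ for simplicity. If $\tau\le\eta$ lies in the piece $[a',b')$, then
\[(\tau-a')(b'-\tau)\le\tfrac94\eta\tau/s^2\le5\eta\,\tau(1-\tau)/s^2,\]
and the same final bound holds for $\tau\ge1-\eta$. So the part of $\xi$ within $\eta|W|$ of the ends of $W$ contributes at most $5\eta\cost(W)/s^2$ to the cost of the pieces. Taking $\eta=1/2$, we get for every real $s>0$ a partition of $W$ into
\begin{equation}\label{cut2}
\text{at most $s+2$ pieces, of total cost at most }10\cost(W)/s^2.
\end{equation}

Apply the second method to $[0,1)$ with $\eta=\eps^3$ and $s=\lceil\eps M\rceil$. This uses $O(\eps M)$ cuts, and the part of $\xi$ outside $(\eta,1-\eta)$ then costs at most $5\eps C_0/M^2$. Cost is linear in $\xi$, and further cuts do not increase it. We shall have $p_0\ge\eps/3$. To keep the error within the stated bound, take $\eta=\eps^4$ instead, so that this cost is at most $5\eps^2C_0/M^2$. From now on we replace $\xi$ by its restriction to $(\eta,1-\eta)$ and keep the numbers $C_j$ as upper bounds. Then $\|\xi\|\le2C_0/\eta$.

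Let $h_j$ be the function equal to $\xi(W)/|W|$ on each $W\in\cW_j$, and put $e_j=\int h_j^{1/3}$. Where $h_j>0$ write $y=h_{j+1}/h_j$. The function $\phi(y)=(y+2)/3-y^{1/3}$ is nonnegative, and $y$ has mean $1$ on each member of $\cW_j$. Hence
\[e_j-e_{j+1}=\int h_j^{1/3}\phi(y)\ge0,\qquad e_0\le(2C_0/\eta)^{1/3}.\]
Fix $0<\delta\le1/2$. There is $\Lambda=\Lambda(\delta)$ with $y^{1/3}\le\Lambda\phi(y)$ whenever $|y-1|>\delta$.

Let $W'\in\cW_{j+1}$ be contained in $W\in\cW_j$. Call $W'$ \emph{short} if $|W'|\le\delta|W|$, and \emph{long} otherwise. Its \emph{price} is
\[q(W')=\begin{cases}(|W'|^2\xi(W')/6)^{1/3}=\int_{W'}(h_{j+1}/6)^{1/3}&\text{if $W'$ is short},\\ (10\cost(W'))^{1/3}&\text{if $W'$ is long}.\end{cases}\]
Let $A_j$ be the total price of the members of $\cW_{j+1}$. We estimate it in three parts.

There are at most $B^j/\delta$ long intervals. By H\"older's inequality their total price is at most $3(\delta B)^{-2/3}C_{j+1}^{1/3}$. The short intervals with $|y-1|>\delta$ have total price at most $\Lambda(e_j-e_{j+1})$.

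Let $U$ be the union of the remaining short intervals inside $W=[a,b)\in\cW_j$. The function $(\tau-a)(b-\tau)$ varies by at most $\delta|W|^2$ on each of them. Its integral over $U$ is at least $\int_0^{|U|}s(|U|-s)\,ds=|U|^3/6$. Therefore
\[\cost(W)\ge(1-\delta)h_j\big(|U|^3/6-\delta|W|^3\big).\]
So the intervals in $U$ have total price at most
\[\big((1+\delta)h_j/6\big)^{1/3}|U|\le(1+\delta)\cost(W)^{1/3}+(2\delta)^{1/3}|W|h_j^{1/3}.\]
By H\"older's inequality, $\sum_{W\in\cW_j}\cost(W)^{1/3}\le C_j^{1/3}$. Altogether,
\[A_j\le(1+\delta)C_j^{1/3}+(2\delta)^{1/3}e_0+\Lambda(e_j-e_{j+1})+3(\delta B)^{-2/3}C_{j+1}^{1/3}.\]

Choose $\delta$ small, and then $B$ and $J$ large, all in terms of $\eps$. Averaging over $0\le j<J$, we find $j$ such that $A=A_j$ satisfies
\[A\le\eps C_0^{1/3}+\frac{1+\eps}J\sum_{i=0}^{J-1}C_i^{1/3}+\frac\eps J\sum_{i=1}^JC_i^{1/3}=:(1+3\eps)\sum_ip_iC_i^{1/3}.\]
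This defines the probability vector $p$, and $p_0\ge\eps/3$. By convexity, $A^3\le(1+3\eps)^3\sum_ip_iC_i$.

Members of $\cW_{j+1}$ of price zero have cost zero. Cut every other member $W'$ by (\ref{cut1}) if it is short and by (\ref{cut2}) if it is long, with $s=Mq(W')/A$. Its pieces cost at most $q(W')^3/s^2=q(W')A^2/M^2$. In all we get at most $M+2B^J$ pieces, of cost at most $A^3/M^2$. Adding the cuts made near the ends completes the proof.
\end{proof}

\subsection{The local bound}
We shall use the cutting lemma and the crossing lemma, the latter only with an unspecified constant.

\begin{prop}[see \cite{CF}]\label{cutting}
Given $n$ lines and $r\ge1$, the plane can be divided into $O(r^2)$ possibly unbounded triangles such that the interior of each meets at most $n/r$ of the lines.
\end{prop}

\begin{prop}[see \cite{ACNS}]\label{crossing}
A simple graph with $v$ vertices drawn with $x$ crossings has $O(v+v^{2/3}x^{1/3})$ edges.
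\end{prop}

\begin{proof}[Proof of Proposition \ref{local}]
Suppose that the statement fails for some value $\eps_0$. Then every large integer $K$ has counterexamples with arbitrarily large $N$. For each $K$ choose one with $N\ge K^{13}$ and $N\ge N_1(K^5,K^{-6})$, where $N_1$ is as in Lemma \ref{groups}. We pass to subsequences freely, and $o(\cdot)$ refers to $K\to\infty$. Fix a small $\eps>0$. We shall show that
\begin{equation}\label{goal}
I(P,L)\le\big(\tfrac{9\pi^2}8\big)^{1/3}|P|^{2/3}X^{1/3}+\big(O(\eps^{1/3})+o(1)\big)gK,
\end{equation}
which is a contradiction when $\eps$ is small. Put $\delta=K^{-1/2}$, and note that $N+g=o(gK)$.

\smallskip\emph{Step 1: the limit of the lines.}
After a rotation, no line of $L$ is vertical and the points of $P$ have distinct $x$-coordinates. Choose a compact convex set $\Delta'\subset\Delta$ with $P$ in its interior. Move each $\ell\in L$ very slightly to a line $\ell'$, so that the new set $L'$ is in general position and avoids $P$. We take the motion so small that all strict relations among the points of $P$, the lines of $L$ and their intersection points persist, and that $L'$ has at most $X$ crossings in $\Delta'$.

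Divide $L'$ by slope into $D=\lceil\eps^{-2}\rceil$ bands of nearly equal size. At most $g^2/(2D)$ pairs of lines lie in a common band. Take the bands as classes, and define $F$ and $\lambda_{ij}$ with $n=g$ and with the set $\Delta'$. By Lemma \ref{limit}, we may assume that $\sum_{i<j}\lambda_{ij}$ converges to a measure $\chi$ satisfying (b). We may also assume that $N^{-1}\sum_{p\in P}\delta_{F(p)}$ converges to a measure $\nu$. Then
\begin{equation}\label{masses}
\|\nu\|=\lim|P|/N\le1,\qquad\|\chi\|\le\liminf X/g^2\le1/2.
\end{equation}

Let $\rho$ be the density of the absolutely continuous part of $\nu$ with respect to $\chi$. Let $E$ be the union of $\{\rho>1/\eps\}$ and a $\chi$-null set carrying the singular part. Then $\chi(E)\le\eps$. By the theorems of Lusin and Egorov, there are compact sets $Y_1\subset[0,1]^D\setminus E$ and $Y_2\subset E$ such that $\nu$ has mass at most $\eps$ outside $Y_1\cup Y_2$, the function $\rho$ is continuous on $Y_1$, and the bound in Lemma \ref{limit}(b) holds uniformly on $Y_1$.

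Choose a continuous function $w:[0,1]^D\to[\eps,2/\eps]$ that equals $\rho+\eps$ on $Y_1$ and equals $\eps$ outside a small neighborhood of $Y_1$, so that
\begin{equation}\label{wint}
\int w\,d\chi\le\|\nu\|+\eps.
\end{equation}
Let $\nu_1$ be the restriction of $\nu$ to $Y_1$. Then $\nu_1\le w\chi$, and there is $s_0>0$ with
\begin{equation}\label{ball}
\nu_1(B(u,s))\le(1+\eps)\tfrac{\pi^2}4\,w(u)s^2\qquad(u\in Y_1,\ s\le s_0).
\end{equation}
Put $\psi=(\pi^2w^2/24)^{1/3}$, and let $\psi_0>0$ be its minimum.

For $i=1,2$ let $P_i$ consist of the points $p\in P$ with $F(p)$ within distance $\gamma$ of $Y_i$, where $\gamma\to0$ slowly enough. Let $P_3$ be the rest of $P$. Then $N^{-1}\sum_{p\in P_1}\delta_{F(p)}\to\nu_1$ and $|P_3|\le(\eps+o(1))N$.

\smallskip\emph{Step 2: the sets $P_2$ and $P_3$.}
By (\ref{st}), $I(P_3,L)\le(O(\eps^{2/3})+o(1))gK$.

Join consecutive points of $P_2$ on each line of $L$ by an edge. Delete each edge that, as a closed segment, meets more than $\delta g$ lines of $L$. A line other than $\ell$ meets at most two edges on $\ell$, so we delete $O(g/\delta)=o(gK)$ edges.

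Suppose that a remaining edge $pq\subset\ell_1$ crosses an edge on $\ell_2$. Then $y=\ell_1'\cap\ell_2'$ lies in $\Delta'$, and $|F(y)-F(p)|\le\delta$. Thus $F(y)$ is within $\gamma+\delta$ of the compact set $Y_2$. The number of such crossings is at most $(\chi(Y_2)+1/D+o(1))g^2$. Proposition \ref{crossing} gives $I(P_2,L)\le(O(\eps^{1/3})+o(1))gK$.

\smallskip\emph{Step 3: coloring $P_1$.}
From now on, bands and classes refer to points. Divide $P_1$ by $x$-coordinate into $K^3$ bands of nearly equal size. At most $N^2/K^3=o(gK)$ pairs lie in a common band. Let $S_i$ be the smallest closed vertical strip containing band $i$. These strips are disjoint.

Apply Proposition \ref{cutting} to $L'$ with parameter $1/\delta$, and assign each point of $P_1$ to one closed triangle containing it. A class consists of the points of one band that are assigned to one triangle. There are $O(K^4)\le K^5$ classes. Since no point of $P$ is on a line of $L'$,
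\begin{equation}\label{class}
|F(z)-F(p)|\le\delta\quad\text{if $z$ is in the convex hull of the class of $p$}.
\end{equation}
Apply Lemma \ref{groups} to $P_1$ with $H=K^5$ and $\eta=K^{-6}$. There are $o(N^2)$ exceptional pairs. The lines of $L$ that are not sparse have $O(g+N^{3/2})=o(gK)$ incidences with $P_1$.

Give each crossing $y\in\Delta'$ of $L'$ the weight $\psi(F(y))/g$. For $\ell\in L$, let $T(\ell)$ be the total weight on $\ell'$. Then $T(\ell)\le\max\psi=O(\eps^{-2/3})$. Each crossing lies on two lines, so
\begin{equation}\label{length}
\sum_{\ell\in L}T(\ell)\le g\Big(2\int\psi\,d\chi+O(\eps)+o(1)\Big).
\end{equation}
The term $O(\eps)$ accounts for the at most $g^2/(2D)$ crossings omitted from the measures $\lambda_{ij}$.

Take $B,J,M_0,p_j$ from Lemma \ref{color}. Fix $0<r\le\eps$, independent of $K$, so small that $2r/\psi_0\le s_0$ and
\begin{equation}\label{cont}
\psi(u')\ge\psi(u)/(1+\eps)\quad\text{whenever }|u-u'|\le3r/\psi_0.
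\end{equation}
Put $r_j=rB^{-j}$.

Consider a group $\sigma$ to which some sparse line of $L$ belongs. Among these lines choose $\ell_\sigma$ with $T(\ell_\sigma)$ least. Call band $i$ \emph{heavy} if $\ell_\sigma'\cap S_i$ has weight more than $\delta$, and \emph{light} otherwise. There are $O_\eps(\sqrt K)$ heavy bands, and each gets a color of its own. For a light band $i$, let $t_i$ be the weight of the part of $\ell'_\sigma$ to the left of $S_i$.

Choose $t\in[0,r)$ uniformly at random. For $0\le j\le J$, partition the light bands according to the value of $\lfloor(t_i+t)/r_j\rfloor$. These are nested partitions into intervals. For $j=0$ there are at most $T(\ell_\sigma)/r+2$ parts. Apply Lemma \ref{color} to the restriction of $\omega^\sigma$ to each of them, with $M=Kr$ and with separate colors. Two light bands $i<i'$ are in the same part of the $j$-th partition with probability $(1-(t_{i'}-t_i)/r_j)_+$. So for some $t$ we obtain a coloring of the bands with at most
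\begin{equation}\label{colors}
(1+\eps)K\big(T(\ell_\sigma)+2\eps\big)+O_\eps(\sqrt K)
\end{equation}
colors, whose cost for $\omega^\sigma$ is at most
\begin{equation}\label{costs}
\frac{1+\eps}{K^2}\sum_j\frac{p_j}{r_j^2}\sum_{i<i'\text{ light}}\omega^\sigma_{ii'}\Big(1-\frac{t_{i'}-t_i}{r_j}\Big)_+.
\end{equation}

Let $\ell\in L$ belong to $\sigma$. Then $|\ell\cap P_1|$ is at most the number of colors plus the number of monochromatic pairs on $\ell$. All these pairs lie in $\sigma$, and no pair is on two lines. Sum over $\ell$, and use $T(\ell_\sigma)\le T(\ell)$ together with (\ref{length}) and (\ref{colors}). By Lemma \ref{groups}(i), we may pass between $\omega^\sigma$ and $c^\sigma$, both in the cost and in (\ref{costs}), with a total error $o(gK)$. This gives
\begin{equation}\label{sum}
I(P_1,L)\le\Big(2(1+\eps)\int\psi\,d\chi+O(\eps)+o(1)\Big)gK+\frac{1+\eps}{K^2}\sum_j\frac{p_j}{r_j^2}\Sigma_j.
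\end{equation}
Here $\Sigma_j$ is the sum of $(1-(t_{i'}-t_i)/r_j)_+$ over the colored groups $\sigma$ and the pairs $\{p,q\}\in\sigma$ whose points lie in light bands $i<i'$.

\smallskip\emph{Step 4: counting close pairs.}
Take a nonexceptional pair $\{p,q\}\in\sigma$ that contributes to $\Sigma_j$, with $p$ in band $i$ and $q$ in band $i'$. The class of $p$ has points strictly on both sides of $\ell_\sigma$, and hence of $\ell'_\sigma$. So $\ell_\sigma'$ meets the convex hull of this class at a point $z\in S_i\cap\Delta'$. In the same way, $q$ gives a point $z'\in S_{i'}\cap\Delta'$ on $\ell'_\sigma$.

The crossings on the closed segment $zz'$ have total weight at most $t_{i'}-t_i+\delta\le2r$. Thus their number $k$ is at most $2rg/\psi_0$. Along this segment $F$ varies by at most $k/g$. By (\ref{class}) and (\ref{cont}), each of these crossings has weight at least $\psi(F(p))/((1+\eps)g)$ when $K$ is large. Since $|F(p)-F(q)|\le k/g+2\delta$, we get
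\[\psi(F(p))\,|F(p)-F(q)|\le(1+\eps)(t_{i'}-t_i)+o(1).\]
The same bound holds with $\psi(F(q))$ in place of $\psi(F(p))$. The exceptional pairs contribute $o(N^2)$ to $\Sigma_j$. With $R(u)=(1+\eps)r_j/\psi(u)\le s_0$, it follows that
\[\frac{\Sigma_j}{N^2}\le\frac12\iint\Big(1-\frac{|u-u'|}{R(u)}\Big)_+d\nu_1(u')\,d\nu_1(u)+o(1).\]
By (\ref{ball}), the inner integral is
\[\int_0^1\nu_1\big(B(u,sR(u))\big)\,ds\le(1+\eps)\frac{\pi^2}{12}w(u)R(u)^2.\]
Using $\nu_1\le w\chi$ and $\psi^3=\pi^2w^2/24$, we obtain
\[\frac{\Sigma_j}{N^2}\le(1+\eps)^3r_j^2\int\frac{\pi^2w^2}{24\psi^2}\,d\chi+o(1)=(1+\eps)^3r_j^2\int\psi\,d\chi+o(1).\]

Substitute this in (\ref{sum}) and recall that $N^2/K^2=gK$. Then
\[I(P_1,L)\le\Big((3+O(\eps))\int\psi\,d\chi+O(\eps)+o(1)\Big)gK.\]
By H\"older's inequality and (\ref{wint}),
\[3\int\psi\,d\chi\le\big(\tfrac{9\pi^2}8\big)^{1/3}(\|\nu\|+\eps)^{2/3}\|\chi\|^{1/3}.\]
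Now (\ref{masses}), the identity $gK=N^{2/3}g^{2/3}$ and Step 2 give (\ref{goal}).
\end{proof}

\subsection{Cutting the plane}

\begin{proof}[Proof of Theorem \ref{main}]
By duality we may assume $m\le n$. Take $K$ and $N_0$ from Proposition \ref{local}, and put
\[r=(m^2/n)^{1/3}/K,\qquad N=m/r^2,\qquad g=n/r.\]
Then $g=N^2/K^3$, $(mn)^{2/3}=nrK$, and $N\ge n^{1/3}$. If $r<1$, then (\ref{st}) gives $I(P,L)=O(Kn)$. If $N<N_0$, then $n$ is bounded in terms of $\eps$. So we may assume that $r\ge1$ and $N\ge N_0$.

Apply Proposition \ref{cutting}. Consider an incidence $(p,\ell)$ with $p$ on the boundary of a triangle. Either $\ell$ enters the interior of a triangle at $p$, or it contains a side passing through $p$. There are $O(r^2g)=O(nr)$ incidences of the first kind. Two sides that contain $p$ in their relative interiors are collinear, so there are $O(m+r^2)=O(m)$ incidences of the second kind.

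Using lines that avoid $P$, split the open triangles into open convex cells with at most $N$ points each. This can be done with $O(r^2+m/N)=O(r^2)$ cells. Each cell $\Delta$ meets at most $g$ lines. Let $P_\Delta=P\cap\Delta$, and let $X_\Delta$ be the number of pairs of lines meeting in $\Delta$. Then $\sum X_\Delta\le n^2/2$. By Proposition \ref{local} and H\"older's inequality,
\begin{align*}
I(P,L)&\le\big(\tfrac{9\pi^2}8\big)^{1/3}\sum_\Delta|P_\Delta|^{2/3}X_\Delta^{1/3}+O(\eps r^2gK+nr+m)\\
&\le\big(\tfrac{9\pi^2}{16}\big)^{1/3}(mn)^{2/3}+O\big(\eps(mn)^{2/3}+m\big),
\end{align*}
where we used $K\ge1/\eps$. This proves the theorem.
\end{proof}

\section{An estimate for a fixed multiplicity}

For Theorem \ref{fixed} we replace Lemma \ref{color} by an exact bound. It is a form of the theorem of Sas \cite{Sa} on polygons inscribed in a convex body, and the averaging in the proof is his.

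\begin{lem}\label{sas}
For $k\ge2$, every $\omega\in\cP$ has a coloring with $k$ colors whose cost is at most $(1-\frac k\pi\sin\frac\pi k)\sum_{i<j}\omega_{ij}$.
\end{lem}

\begin{proof}
In the continuous model write $\tau=(1-\cos t)/2$. Color the circle $\R/\pi\Z$ by $k$ equal arcs, rotated uniformly at random. Two parameters $s<s'$ get the same color with probability $h(s'-s)$, where $h(d)=h(\pi-d)$ and $h(d)=(1-kd/\pi)_+$ for $0\le d\le\pi/2$. The expected cost is $\int G\,d\xi$, where at the point with parameter $t$,
\[G(t)=\frac14\int_0^t\int_t^\pi h(s'-s)\sin s\sin s'\,ds'\,ds.\]
Differentiating, and using the symmetry of $h$,
\[4G'(t)=\sin t\int_0^\pi h(d)\sin(t+d)\,\mathrm{d}d=\sin t\cos t\int_0^\pi h(d)\sin d\,\mathrm{d}d.\]
The last integral equals $2(1-\frac k\pi\sin\frac\pi k)$. Since $G(0)=0$ and $\tau(1-\tau)=\frac14\sin^2t$, we get $G=(1-\frac k\pi\sin\frac\pi k)\tau(1-\tau)$. Now use (\ref{cap}) with $W=[0,1)$.
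\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
After a rotation, divide $P$ by $x$-coordinate into $H$ bands of nearly equal size, and take them as the classes. Apply Lemma \ref{groups} with $N=m$, and color the bands separately for each group by Lemma \ref{sas}. A sparse line $\ell$ contains at least $(|\ell\cap P|-k)_+$ monochromatic pairs, all in one group. The lines with more than $\sqrt m$ points contribute $O(m^{3/2})$. Hence
\[\sum_\ell(|\ell\cap P|-k)_+\le\Big(1-\frac k\pi\sin\frac\pi k\Big)\frac{m^2}2+O\big((\eta+1/H)m^2+m^{3/2}\big).\]
Let $m\to\infty$, and then let $\eta\to0$ and $H\to\infty$.
\end{proof}

\section{A lower bound from narrow grids}

In this section we prove Theorem \ref{lower}. We use a grid so narrow that the slopes of its rich lines have bounded denominators. The count then involves a finite sum of values of Euler's function $\varphi$, and this sum sometimes exceeds its asymptotic value. The following standard result detects the oscillation.

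\begin{prop}[Landau, see \cite{MV}, Lemma 15.1]\label{landau}
Let $A\ge0$ be continuous on $[1,\infty)$, and suppose that $\int_1^\infty A(x)x^{-s}\,dx$ has a finite abscissa of convergence $s_0$. Then the integral is holomorphic for $\operatorname{Re}s>s_0$, and it has no holomorphic continuation to the point $s_0$.
\end{prop}

\begin{lem}\label{osc}
Let $S(x)=\sum_{1\le b\le x}(x-b)\varphi(b)/b$. There is a rational $x>1$ with $S(x)>3x^2/\pi^2$.\end{lem}

\begin{proof}
Otherwise $A(x)=3x^2/\pi^2-S(x)$ is nonnegative on $[1,\infty)$, by continuity. For $\operatorname{Re}s>1$,
\[\int_1^\infty A(x)x^{-s-2}\,dx=\frac{3}{\pi^2(s-1)}-\frac{\zeta(s)}{s(s+1)\zeta(s+1)}.\]
The right side is holomorphic at every real $s>-1$. Indeed, the poles at $s=1$ cancel, $s\zeta(s+1)$ equals $1$ at $s=0$, and $\zeta$ has no positive real zeros. By Proposition \ref{landau}, the integral is holomorphic for $\operatorname{Re}s>-1$. But if $\varrho$ is a zero of $\zeta$ with real part $1/2$, then $\zeta(\varrho-1)\ne0$, so the right side has a pole at $s=\varrho-1$. This is a contradiction.
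\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $x$ as in Lemma \ref{osc}, and put $q=S(x)/x^2>3/\pi^2$. Let $k\to\infty$ through the integers for which $xk$ is an integer. Take
\[P=\{1,\dots,xk\}\times\{1,\dots,k^2\},\qquad m=|P|=xk^3.\]
Let $L$ be the set of lines with more than $k$ points of $P$, and put $n=|L|$.

The difference $I(P,L)-kn$ counts the pairs $\{p,p+kv\}\subset P$ with $v$ a primitive integer vector. Vertical pairs contribute $O_x(k^3)$. Writing $v=(b,a)$ with $b\ge1$ for the others, we get
\begin{align*}
I(P,L)-kn&=\sum_{1\le b\le x}k(x-b)\sum_{\gcd(a,b)=1}(k^2-k|a|)_++O_x(k^3)\\
&=S(x)k^4+O_x(k^3)=(q+o(1))\,m^2/k^2.
\end{align*}
In particular, $I(P,L)/(m+n)\to\infty$. By the inequality of arithmetic and geometric means,
\[I(P,L)=\frac{kn}2+\frac{kn}2+(q+o(1))\frac{m^2}{k^2}\ge\Big(\frac{27q}4+o(1)\Big)^{1/3}(mn)^{2/3}.\]
Hence $c_*\ge(27q/4)^{1/3}>(81/4\pi^2)^{1/3}$.
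\end{proof}

\end{document}
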